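\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\bom}{\overline\Omega}
\newcommand{\pom}{\partial\Omega}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\g}{\mathfrak g}
\newcommand{\T}{\mathsf T}
\newcommand{\D}{\mathcal D}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[$C^{2,\alpha}$ regularity for the Neumann problem]
{$C^{2,\alpha}$ regularity for the Neumann problem of complex Monge-Amp\`ere and G\aa rding equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35J96, 32W20, 35J25, 35B65}
\keywords{Complex Monge-Amp\`ere equation, Neumann problem, Schauder estimate, hyperbolic polynomial}

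\begin{abstract}
We prove that the Neumann problem for the complex Monge-Amp\`ere equation has a solution in $C^{2,\alpha}$ up to the boundary when the density is positive and only $C^\alpha$. The domain is strictly pseudoconvex and satisfies the curvature condition of the smooth theory. The proof rests on maximum principles for finite differences and uses no symmetry of the operator. It gives the same result for all elliptic operators defined by G\aa rding polynomials.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Om$ be a bounded domain with smooth boundary and unit outer normal $\nu$. Denote by $\kappa$ the minimum of the principal curvatures of $\pom$, so that $\kappa=1$ for the unit ball. When $\Om\subset\mathbb C^k$, the Neumann problem for the complex Monge-Amp\`ere equation is to find a plurisubharmonic function $u$ such that
\begin{equation}\label{cma}
\det(u_{i\bar j})=f\quad\text{in }\Om,\qquad u_\nu+\gamma u=\varphi\quad\text{on }\pom .
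\end{equation}
Here $f$ is a positive density and $\gamma\ge0$ is a constant.

For the real Monge-Amp\`ere equation in uniformly convex domains, the corresponding problem was solved by Lions, Trudinger and Urbas \cite{LTU}. S.-Y. Li \cite{Li} solved \eqref{cma} in strictly pseudoconvex domains when $\gamma>0$ and $\gamma+2\kappa>0$. The real Hessian equations were treated by Trudinger \cite{Tr} in balls, and by Ma and Qiu \cite{MQ} and Qiu and Xia \cite{QX} in uniformly convex domains. Other operators were studied in \cite{De,GX}. In all these works the equation is differentiated twice, so $f$ must be at least $C^{1,1}$.

The natural hypothesis for a $C^{2,\alpha}$ solution is $f\in C^\alpha$. For the real Monge-Amp\`ere equation, global regularity under this hypothesis was proved in \cite{TW,Sa} for the Dirichlet problem and in \cite{Ca,CLW} for the second boundary value problem. Jian and Tu \cite{JT} obtained it for oblique problems in the plane, and in higher dimensions under a tangential quadratic bound on the solution. Very recently Lyu \cite{Ly} proved it for the Neumann problem of the real Hessian equations, Monge-Amp\`ere included, in uniformly convex domains. For the complex equation, the case of compact K\"ahler manifolds was settled by Li, Wang and Zheng \cite{LWZ}, and the Dirichlet problem by Huang and Zhang \cite{HZ}.

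To our knowledge the Neumann problem \eqref{cma} with H\"older density has remained open. We solve it under Li's condition.

\begin{theorem}\label{main1}
Let $\Om\subset\mathbb C^k$ be a smooth, bounded, strictly pseudoconvex domain. Assume that $\gamma>0$, $\gamma+2\kappa>0$, $\varphi\in C^\infty(\pom)$, and that $f\in C^\alpha(\bom)$ is positive, where $\alpha\in(0,1)$. Then \eqref{cma} has a unique plurisubharmonic solution $u\in C^{2,\alpha}(\bom)$.
\end{theorem}

The complex structure plays no part in the proof. Let $\g$ be a homogeneous polynomial of degree $m\ge1$ on the real symmetric $n\times n$ matrices, $n\ge2$. Assume that $\g(I)>0$ and that $t\mapsto\g(tI+A)$ has only real roots for every $A$. Let $\Gamma$ be the component of $\{\g\neq0\}$ containing $I$. We call $\g$ an \emph{elliptic G\aa rding polynomial} if $\Gamma$ contains all positive definite matrices and the matrix $D\g(I)$ is positive definite. Examples are the real, complex and quaternionic Monge-Amp\`ere and Hessian operators, and the product of all $j$-fold sums of eigenvalues; see \cite{HL}.

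A function $u\in C^2(\bom)$ is \emph{admissible} if $D^2u\in\Gamma$ on $\bom$. The domain is \emph{strictly $\Gamma$-convex} if it has a smooth admissible defining function $\rho_0$, negative in $\Om$. Uniformly convex domains always have this property. For the complex determinant it is strict pseudoconvexity. Consider
\begin{equation}\label{eq}
\g(D^2u)=f\quad\text{in }\Om,\qquad u_\nu+\gamma u=\varphi\quad\text{on }\pom .
\end{equation}

\begin{theorem}\label{main2}
Let $\g$ be an elliptic G\aa rding polynomial and $\Om\subset\R^n$ a smooth, bounded, strictly $\Gamma$-convex domain. Let $\varphi\in C^\infty(\pom)$, and let $f\in C^\alpha(\bom)$ be positive, where $\alpha\in(0,1)$.
\begin{itemize}
\item[$(i)$] If $\gamma>0$ and $\gamma+2\kappa>0$, then \eqref{eq} has a unique admissible solution $u\in C^{2,\alpha}(\bom)$.
\item[$(ii)$] If $\kappa>0$, there is a unique constant $c$ for which the equation has an admissible solution $u\in C^{2,\alpha}(\bom)$ with $u_\nu=\varphi+c$ on $\pom$. The solution is unique up to an additive constant.
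\end{itemize}
The $C^{2,\alpha}$ norm of $u$, normalised in $(ii)$ to have mean zero, depends on $f$ only through $\inf f$ and $\|f\|_{C^\alpha(\bom)}$.
\end{theorem}

Theorem \ref{main1} is a special case of $(i)$. Even for the real Hessian equations, $(i)$ extends the H\"older theory to a class of non-convex domains. Some restriction on the curvature is necessary, by \cite[Example 5.1]{Ly}, but we do not claim that ours is sharp. We also make no attempt to lower the smoothness of $\pom$ and $\varphi$. In this respect \cite{Ly} is stronger for the operators and domains treated there.

Recall that the proof in \cite{Ly} uses the orthogonal invariance of $\sigma_k$, the inequality $|A|\le\tr A$ on the admissible cone, and an algebraic inequality for $\sigma_k$ in the double normal estimate. None of these is available for \eqref{cma}. The equation controls only the Hermitian part of $D^2u$, whereas differentiating the boundary condition along a curved boundary brings in the whole real Hessian. We therefore estimate real second differences directly, and we never differentiate the equation.

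The proof has two parts. In the first (\S\ref{S3} and \S\ref{S5}) we obtain a $C^{1,\beta}$ estimate for $\beta$ close to $1$. The main observation is that a $C^{1,\beta}$ bound improves itself in the normal direction. At distance $d$ from $\pom$, the normal derivative satisfies a one-sided bound of order $d^{(1+\beta)/2}$ rather than $d^\beta$. This gain allows a three-point maximum principle to be carried up to the boundary. In the second part (\S\ref{S4}) we pass to a Hessian bound by working at a scale which is a negative power of $\sup|D^2u|$.

Several ideas come from earlier work. Three-point functions and concave penalties go back to Ishii and Lions \cite{IL}. Hung, Liu and Trudinger \cite{HLT} used a three-point maximum principle to obtain interior Hessian estimates for Dini continuous densities. Our boundary correction terms are finite difference versions of those in \cite{LTU,MQ}. The plan of the second part, including the choice of scale and the separate treatment of the normal direction, follows \cite[\S3]{Ly}.

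The paper is arranged as follows. In \S\ref{S2} we collect the properties of $\g$ and of second differences. In \S\ref{S3} we prove the $C^{1,\beta}$ estimate, assuming the normal derivative estimate. In \S\ref{S4} we deduce the $C^{2,\alpha}$ estimate and Theorem \ref{main2}. The normal derivative estimate is proved in \S\ref{S5}.

\section{Preliminaries}\label{S2}

\subsection{The operator}
We use the following results of G\aa rding \cite{Ga}; see also \cite{HL}. The set $\Gamma$ is an open convex cone, and $G:=\g^{1/m}$ is concave in $\Gamma$. For $A\in\Gamma$ and any symmetric $E$,
$$\g(A+tE)=\g(A)\prod_{i=1}^m(1+t\mu_i)$$
with real numbers $\mu_i$, and $E\in\overline\Gamma$ if and only if all $\mu_i\ge0$. Denote
$$\T(E)=\tr\big(D\g(I)E\big)/\g(I).$$
This is $\sum\mu_i$ for $A=I$. Hence $\T>0$ in $\Gamma$. By ellipticity, $\T(E)\ge c\tr E$ for $E\ge0$.

\begin{lemma}\label{gain}
For $A\in\Gamma$ and $E\in\overline\Gamma$ we have
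\begin{equation}\label{g1}
\g(A+E)\ge\g(A)\big(1+\T(E)/\T(A)\big).
\end{equation}
Consequently, let $X_j,Z\in\Gamma$, $\lambda_j>0$ and $\bar X=\sum\lambda_jX_j$. If $Z-\bar X\in\overline\Gamma$ and $\sum\lambda_jG(X_j)\ge(1-\eta)G(Z)$ with $0\le\eta\le\frac12$, then
\begin{equation}\label{g2}
\T(Z-\bar X)\le C_m\,\eta\,\T(\bar X).
\end{equation}
\end{lemma}

\begin{proof}
Let $\mu=\max\mu_i$. The numbers associated with $\mu A-E$ are $\mu-\mu_i\ge0$. Hence $\mu A-E\in\overline\Gamma$ and $\mu\T(A)\ge\T(E)$. Since $\g(A+E)\ge(1+\mu)\g(A)$, we obtain \eqref{g1}. By concavity and homogeneity, $G(\bar X)\ge\sum\lambda_jG(X_j)$. Thus $\g(Z)\l\leq(1-\eta)^{-m}\g(\bar X)$, and \eqref{g2} follows from \eqref{g1}.
\end{proof}

In particular $DG$ is positive definite in $\Gamma$.

\subsection{The boundary}
In the a priori estimates, $u\in C^\infty(\bom)$ is an admissible solution of \eqref{eq} with $f$ smooth and positive. We assume
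\begin{equation}\label{curv}
\gamma\ge0,\qquad \varpi:=\min\{\gamma+\kappa,\ \gamma+2\kappa\}>0,
\end{equation}
which covers both parts of The the theorem. We fix
\begin{equation}\label{beta}
\beta=1-\frac{\alpha}{2m+4},\qquad \theta=\frac{1+\beta}2 .
\end{equation}
The \emph{data} are $\g$, $\Om$, $\alpha$, an upper bound for $\gamma$, a lower bound for $\varpi$, and bounds for $[\log f]_{\alpha}$ and finitely many derivatives of $\varphi$. Unless otherwise stated, constants depend only on the data.

Let $d$ be the distance to $\pom$. Put $\rho=\vartheta(-d)$, where $\vartheta$ is smooth, convex and nondecreasing, $\vartheta(r)=r$ for $r\ge-d_0$, and $\vartheta$ is constant for $r\le-2d_0$. Then $-2d_0\le\rho\le0$ and $D^2\rho\ge-CI$, with $C$ independent of small $d_0$. Fix $d_0$ so small that $\gamma|\rho|\le\frac12$ and $I-\rho D^2\rho\ge\frac12I$.

Let $\pi(x)=x-\rho D\rho$. In the collar $\{d<d_0\}$ this is the nearest point projection to $\pom$, and we write $\nu=D\rho$ there. Since $D\pi+D\rho\otimes D\rho=I-\rho D^2\rho$, we have
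\begin{equation}\label{pi}
|D\pi\,q|+|D\rho\cdot q|\ge c|q|\ \ \text{in }\bom\text{ for all }q\in\R^n,\qquad \p_\nu\pi=0\ \ \text{in the collar}.
\end{equation}
Extend $\rho,\pi,\varphi$ smoothly to $\R^n$, and set
\begin{equation}\label{bvw}
b=\varphi-\gamma u,\qquad v=u-\rho b=(1+\gamma\rho)u-\rho\varphi,\qquad w=Du\cdot D\rho-b .
\end{equation}
Then $v_\nu=w=0$ on $\pom$.

\subsection{Second differences}\label{s23}
Given points $x\ne y$ and $z$, and $t\in(0,1)$, we write
$$s=|x-y|,\quad \tau=t(1-t),\quad p=\tau s^2,\quad \bar z=(1-t)x+ty,\quad q=\bar z-z,$$
$$\delta g=(1-t)g(x)+tg(y)-g(z),\qquad [g]=g(x)-g(y).$$
If $g$ is smooth in $\R^n$, Taylor's formula gives
\begin{equation}\label{taylor}
\delta g=\tau B_g(x,y,t)(y-x,y-x)+g(\bar z)-g(\bar z-q),
\end{equation}
where the bilinear form $B_g$ depends smoothly on $(x,y,t)$.

Let $e=(y-x)/s$, $r_1=ts$ and $r_2=(1-t)s$. Then $x=\bar z-r_1e$, $y=\bar z+r_2e$ and $p=r_1r_2$. Keep $e$ and $q$ fixed, and regard $\bar z,r_1,r_2$ as the variables. The derivatives
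$$\p_1=\p_{r_1},\qquad\p_2=\p_{r_2},\qquad \p_3=e\cdot D_{\bar z}+\p_1-\p_2$$
move $x$, $y$ and $z$, respectively, at unit speed parallel to $e$, and fix the other two points. Define
$$\D\Phi=s^{-1}(\p_1^2+\p_2^2)(s\Phi)+\p_3^2\Phi .$$

\begin{lemma}\label{Dlem}
At an interior local maximum of a $C^2$ function $\Phi(x,y,z,t)$ we have $\D\Phi\le0$. For $C^2$ functions $U$ and $\omega$,
\begin{align}
\D(\delta U)&=(1-t)U_{ee}(x)+tU_{ee}(y)-U_{ee}(z),\label{D1}\\
\D\,\omega(p)&=2(r_1^2-r_1r_2+r_2^2)\,\omega''(p).\label{D2}
\end{align}
In particular $\D\,\omega(p)\le\frac12s^2\omega''(p)$ if $\omega$ is concave.
\end{lemma}

\begin{proof}
If $\Phi_0$ is the maximum value, then $s(\Phi-\Phi_0)$ has a local maximum as well, and $s=r_1+r_2$ is linear. This gives the first assertion. Formula \eqref{D1} follows from $s\,\delta U=r_2U(x)+r_1U(y)-sU(z)$. For \eqref{D2}, add the identities
$$s^{-1}(\p_1^2+\p_2^2)(s\omega)=2\omega'+(r_1^2+r_2^2)\omega'',\qquad \p_3^2\omega=-2\omega'+(r_1-r_2)^2\omega''.\qedhere$$
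\end{proof}

For admissible functions, an upper bound on second differences is enough to control the gradient.

\begin{lemma}\label{holder}
Let $u$ be admissible and $|Du|\le1$. Suppose that
$$u(x+k)+u(x-k)-2u(x)\le B|k|^{1+\beta}$$
whenever the segment $[x-k,x+k]$ lies in $\Om$. Then $[Du]_{\beta;\bom}\le C(B+1)$.
\end{lemma}

\begin{proof}
Let $l_x$ be the tangent plane of $u$ at $x$. Summing the hypothesis over dyadic scales gives $u(y)-l_x(y)\le CB|y-x|^{1+\beta}$ for $|y-x|<d(x)$. Since $\T(D^2u)>0$, the function $u-l_x$ has nonnegative mean over ellipsoids of a fixed shape centred at $x$. Hence the mean of $|u-l_x|$ over such an ellipsoid of size $r\le c\,d(x)$ is at most $CBr^{1+\beta}$.

Apply this at $x$ and at $y$, with $r=C|x-y|$. Then the mean of $|l_x-l_y|$ over $B_{|x-y|}(x)$ is at most $CB|x-y|^{1+\beta}$. Therefore
$$|Du(x)-Du(y)|\le CB|x-y|^\beta\quad\text{if }|x-y|\le c\,d(x).$$
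For other nearby pairs, move both points inward along the normals by $C|x-y|$, in geometrically increasing steps, and sum. For distant pairs use $|Du|\le1$.
\end{proof}

\section{$C^{1,\beta}$ regularity}\label{S3}

In this section we prove the following estimate.

\begin{theorem}\label{C1b}
Under the assumptions of \S\ref{S2},
$$\|u\|_{C^{1,\beta}(\bom)}\le C\big(1+\|u\|_{L^\infty(\Om)}\big).$$
\end{theorem}

By interpolation, it suffices to show that $[Du]_\beta\le C(1+\|u\|_{C^1})$. Dividing $u$ by a constant larger than $1$ preserves the data. So we assume
\begin{equation}\label{norm}
|u|+|Du|\le1,\qquad\Lambda:=1+[Du]_{\beta;\bom},
\end{equation}
and we must bound $\Lambda$. We use the next proposition, whose proof is deferred to \S\ref{S5}.

\begin{proposition}\label{normal}
Under \eqref{norm}, there are constants $d_1,C_1>0$ such that
\begin{equation}\label{west}
-w\le C_1\Lambda\,d^{\,\theta}\quad\text{in }\{d\le d_1\}.
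\end{equation}
\end{proposition}

Let $\mu,\eps\in(0,1)$, $t_0\in(0,\frac14)$ and $L>1$ be parameters, and put $K=\mu\Lambda$. Fix $A\ge1$ with $D^2\rho\le AI$. Define
\begin{align*}
H(r)&=\max\{r,0\}^3+\max\{-r-L,0\}^3,\\
Q&=s^{-2}|\delta\pi|^2+s^2H(s^{-2}\delta\rho),\\
W&=1+\eps\big(\rho(z)-A|x|^2-A|y|^2\big)+\gamma(t-\tfrac12)[\rho].
\end{align*}
For $\eps$ small, $\frac12\le W\le\frac32$. Our auxiliary function is
\begin{equation}\label{Phi}
\Phi=\delta u-b(z)\,\delta\rho-\tau[\rho][b]+\tau[v]^2-Q-Kp^\theta W,
\end{equation}
defined for $x,y,z\in\bom$ and $t\in[t_0,1-t_0]$ with $x\ne y$ and $|q|\le s$. It is invariant under $(x,y,t)\mapsto(y,x,1-t)$. The term $Q$ keeps $z$ within $O(s^2)$ of $\bar z$. Since $H$ vanishes on $[-L,0]$, it leaves $z$ free to move a distance $Ls^2$ towards the boundary.

\begin{lemma}\label{key}
For any $\mu\in(0,1)$ there exist $t_0,\eps,L$ and $\Lambda_*$, depending only on $\mu$ and the data, such that $\Phi\le0$ if $\Lambda\ge\Lambda_*$.
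\end{lemma}

\begin{proof}
The parameters are chosen in the order $t_0,\eps,L,\Lambda_*$. In this proof $C_0,c_0$ depend only on the data. The constants $C,c$, and those in $O(\cdot)$, may also depend on $\mu,t_0,\eps,L$, but not on $\Lambda$.

Suppose that $\sup\Phi>0$. By \eqref{norm}, $\Phi\le Cs-cKs^{1+\beta}$. Hence the supremum is attained at some $(x,y,z,t)$, and $Ks^\beta\le C$ there. By taking $\Lambda_*$ large we may assume that $K$ is as large, and $s$ as small, as we wish.

\smallskip
\noindent\emph{Step 1. The constraints on $q$ and $t$ are inactive.}
Let $z'$ be a point of $\bom$ nearest to $\bar z$, so that $|z'-\bar z|\le Cs^2$. When $z$ is replaced by $z'$, the new value of $Q$ is $O(s^2)$, and the other terms of $\Phi$ change by $O(|q|+s^2)$. Thus $Q\le C(|q|+s^2)$ at the maximum. On the other hand, \eqref{pi}, \eqref{taylor} and $H(r)\ge r^2-C$ give $Q\ge c|q|^2/s^2-Cs^2$. Hence
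\begin{equation}\label{q}
|q|\le Cs^2 .
\end{equation}
It follows that $\delta g=O(s^2)$ for every fixed smooth $g$. Since $\Phi>0$,
\begin{equation}\label{du}
\delta u\ge Kp^\theta W-Cs^2 .
\end{equation}

By \eqref{q}, $|x-z|\le2ts$ and $|y-z|\le2(1-t)s$. Expanding $u$ at $z$, we get $\delta u\le C_0\Lambda\tau s^{1+\beta}+Cs^2$. Comparing with \eqref{du}, we find $\tau^{1-\theta}\ge\mu/(4C_0)$ when $\Lambda$ is large. Choose $t_0$ with $t_0^{1-\theta}<\mu/(4C_0)$. Then $\tau>t_0$, and so $t_0<t<1-t_0$.

\smallskip
\noindent\emph{Step 2. The point $z$ is interior.}
Write $H'$ for $H'(s^{-2}\delta\rho)$. If $z$ lies in the collar, then by \eqref{pi} the derivative of $\Phi$ with respect to $z$ in the direction $\nu(z)$ is
$$-w(z)-b_\nu(z)\,\delta\rho+H'-\eps Kp^\theta .$$
For $K$ large this is strictly less than $H'-w(z)$.

If $z\in\pom$, then $w(z)=0$ and $\delta\rho\le0$, so $H'\le0$. The outward derivative is then negative, which is impossible. Thus $z\in\Om$, the derivative vanishes, and
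\begin{equation}\label{mult}
H'\ge w(z)\quad\text{if $z$ lies in the collar}.
\end{equation}

\smallskip
\noindent\emph{Step 3. The points $x$ and $y$ are interior.}
By symmetry it suffices to exclude $x\in\pom$. Let $\nu=\nu(x)$ and $\ell=(x-y)\cdot\nu$. Expanding $\rho$ at $x$ gives
$$d(y)=\ell-\tfrac12D^2\rho(x)(x-y,x-y)+O(s^3),$$
and $D^2\rho(x)(x-y,x-y)\ge\kappa(s^2-\ell^2)$. Hence
\begin{equation}\label{ell}
|\ell|\le d(y)+Cs^2,\qquad \ell\ge\tfrac12d(y)+\tfrac12\kappa s^2-Cs^3 .
\end{equation}

Differentiate $\Phi$ with respect to $x$ in the direction $\nu$. Since $u_\nu=b$ and $v_\nu=0$ at $x$, the first four terms of \eqref{Phi} contribute
$$(1-t)\big(b(x)-b(z)-t[b]\big)-\tau[\rho]b_\nu(x)=(1-t)\,\delta b+O(d(y)).$$
By \eqref{du}, $\delta b\le-\gamma Kp^\theta W+Cs^2$. The derivative of $s$ is $\ell/s$, so that of $Q$ is $(1-t)H'+O(|\ell|)$. The outward derivative of $\Phi$ is nonnegative. Therefore
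\begin{equation}\label{bd}
(1-t)H'\le C\big(d(y)+s^2\big)-Kp^\theta\mathcal B,
\end{equation}
where
$$\mathcal B=2\theta W\frac{\ell}{s^2}+\gamma\big((1-t)W+t-\tfrac12\big)-2\eps A\,x\cdot\nu .$$
We have $|W-1|\le C_0(\eps+s)$, and $\theta\kappa+\gamma/2\ge\varpi/2$ by \eqref{curv}. So \eqref{ell} yields
$$\mathcal B\ge\frac{d(y)}{4s^2}+\theta\kappa+\frac\gamma2-C_0\eps-Cs\ge c_0\frac{d(y)+s^2}{s^2},$$
once $\eps$ is fixed small. For $K$ large, \eqref{bd} now gives
\begin{equation}\label{Hneg}
-H'\ge c_1Ks^{\beta-1}\big(d(y)+s^2\big),
\end{equation}
where $c_1>0$ depends on $t_0$ but not on $L$.

In particular $H'<0$. This forces $\delta\rho<-Ls^2$, that is, $t\,d(y)>d(z)+Ls^2$. By \eqref{Hneg}, \eqref{mult} and \eqref{west},
$$c_1\mu\Lambda s^{\beta-1}d(y)\le-w(z)\le C_1\Lambda\,d(y)^\theta\le C_1\Lambda\,(Ls^2)^{\theta-1}d(y).$$
As $2(\theta-1)=\beta-1$, this reads $c_1\mu\le C_1L^{\theta-1}$. We fix $L$ so large that it fails.

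\smallskip
\noindent\emph{Step 4. An interior maximum is impossible.}
Let $X,Y,Z$ be the Hessians of $u$ at $x,y,z$. The derivatives of $\Phi$ with respect to the values $u(x),u(y),u(z)$ are $\lambda_x,\lambda_y,-\lambda_z$, where
\begin{align*}
\lambda_x&=1-t+\gamma\tau[\rho]+2\tau[v](1+\gamma\rho(x))=1-t+O(s),\\
\lambda_y&=t-\gamma\tau[\rho]-2\tau[v](1+\gamma\rho(y))=t+O(s),\\
\lambda_z&=1-\gamma\,\delta\rho=1+O(s^2).
\end{align*}
These numbers are positive. Put $\bar X=(\lambda_xX+\lambda_yY)/\lambda_z$. We use three kinds of variations, all of which keep $q$ fixed.

$(a)$ Translate $x,y,z$ by a common vector. By \eqref{taylor} and \eqref{q}, the quantities $\delta\pi$, $\delta\rho$ and their first two derivatives are $O(s^2)$. Hence the Hessian of $Q$ is $O(s^2)$. The Hessian of $-W$ is at least $(\eps A-Cs)I$. The Hessian of the first four terms of \eqref{Phi} is
$$\lambda_z(\bar X-Z)+2\tau[Dv]\otimes[Dv]+\xi\otimes[Du]+[Du]\otimes\xi+O(s^2),$$
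for a vector $\xi$ with $|\xi|\le Cs$. Here $[Dv]=(1+\gamma\rho(x))[Du]+O(s)$. By Cauchy's inequality, the three tensor products have sum at least $-Cs^2I$. Thus
$$0\ge\lambda_z(\bar X-Z)+(cKs^{1+\beta}-Cs^2)I,$$
and so
\begin{equation}\label{a}
Z-\bar X\ge0 .
\end{equation}

In the next two variations $s$ changes. By \eqref{taylor} and \eqref{q}, the derivatives of order $j\le2$ of $\delta\pi$ and $\delta\rho$ are $O(s^{2-j})$. Those of $t$ are $O(s^{-j})$. Those of $[\rho],[b],[v]$ are $O(s^{1-j})$, apart from terms containing $X$ or $Y$, and those of $W$ are $O(s^{1-j})$ for $j=1,2$. Consequently the second to fifth terms of \eqref{Phi} contribute only $O(1)$ to the second variation, besides the terms already included in $\lambda_x,\lambda_y,\lambda_z$.

$(b)$ Replace $(x,y)$ by $(x+t\zeta,\,y-(1-t)\zeta)$, with $z,t$ fixed. The Hessian in $\zeta$ gives
$$\lambda_xt^2X+\lambda_y(1-t)^2Y\le CKs^{\beta-1}I.$$
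Since $\T(X)$ and $\T(Y)$ are positive, it follows that
\begin{equation}\label{b}
\T(\bar X)\le CKs^{\beta-1}.
\end{equation}

$(c)$ Apply Lemma \ref{Dlem}. We have
$$\D(p^\theta W)=W\D p^\theta+O(s^\beta)\le-cs^{\beta-1}.$$
Hence $0\ge\D\Phi\ge\lambda_z(\bar X-Z)(e,e)+cKs^{\beta-1}-C$. Together with \eqref{a}, this gives
\begin{equation}\label{c}
\T(Z-\bar X)\ge cKs^{\beta-1}.
\end{equation}

Finally we use the equation. By the H\"older continuity of $\log f$,
$$\big(\lambda_xG(X)+\lambda_yG(Y)\big)/\lambda_z\ge(1-Cs^\alpha)G(Z).$$
So \eqref{g2}, \eqref{a} and \eqref{b} imply $\T(Z-\bar X)\le Cs^\alpha Ks^{\beta-1}$. For $s$ small this contradicts \eqref{c}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C1b}]
Suppose $\Lambda\ge\Lambda_*$. Take $t=\frac12$, $x=z+k$ and $y=z-k$ in Lemma \ref{key}. Then
$$u(z+k)+u(z-k)-2u(z)\le(3\mu\Lambda+C_\mu)|k|^{1+\beta}.$$
By Lemma \ref{holder}, $\Lambda\le C_0\mu\Lambda+C_\mu$, where $C_0$ is independent of $\mu$. Choosing $\mu=1/(2C_0+2)$, we obtain a bound for $\Lambda$.
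\end{proof}

\section{$C^{2,\alpha}$ regularity}\label{S4}

We now drop the normalisation \eqref{norm}. In this section constants may also depend on $\|u\|_{L^\infty}$, $\inf f$ and $\sup f$. By Theorem \ref{C1b}, $\|u\|_{C^{1,\beta}}\le C$. Denote
$$M=1+\sup_\Om|D^2u|,\qquad \sigma=M^{-(m+2)/\alpha}.$$
Our first aim is to bound $M$, so we may assume that $M$ is large.

Cover $\bom$ by finitely many charts of two kinds. An interior chart is a ball $B_{4r}\Subset\Om$, and there we set $V=u$. A boundary chart is a half ball $B_{4r}^+$ with coordinates $\xi=(\xi',\xi_n)$, where $\xi_n=d$ and the $\xi_n$-lines are the normals. There $V$ denotes the function $v$ of \eqref{bvw} in these coordinates, so that
\begin{equation}\label{Vn}
V_n=0\ \ \text{on }\{\xi_n=0\},\qquad|V_n|\le C\xi_n^\beta,\qquad |D^2V|\le CM .
\end{equation}
We take $r\le\frac18$, and require that the concentric balls and half balls of radius $r$ still cover $\bom$.

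\begin{lemma}\label{chart}
Let $\xi_j,\zeta$ be points of a chart, and let $\lambda_j>0$ with $\sum\lambda_j=1$. Suppose that
$$\Delta:=D^2V(\zeta)-\sum\lambda_jD^2V(\xi_j)\ge-\eta I,\qquad\eta\ge0.$$
Then
$$\Delta\le CM^{m+1}\Big(\eta+\sum\lambda_j|\xi_j-\zeta|^\alpha\Big)I .$$
\end{lemma}

\begin{proof}
Let $\eta_1$ be the quantity in brackets. We may assume that $M^m\eta_1$ is small, for otherwise the conclusion follows from $|\Delta|\le CM$.

By the chain rule, $D^2u=J^{T}(D^2V)J+B$. Here $J$ is a fixed smooth invertible matrix function, and $B$ is Lipschitz with constant $CM$. Let $X_j$ be the Hessians of $u$ at $\xi_j$, and let $Z=D^2u(\zeta)+C'M\eta_1I$. For a suitable $C'$,
$$Z-\sum\lambda_jX_j\ge J(\zeta)^T(\Delta+\eta I)J(\zeta)\ge0 .$$
As $\g$ has degree $m$, we have $\g(Z)\le f(\zeta)+CM^m\eta_1$. Hence $\sum\lambda_jG(X_j)\ge(1-CM^m\eta_1)G(Z)$. The lemma now follows from \eqref{g2}.
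\end{proof}

In the next two lemmas we put $\eps=\alpha/4$.

\begin{lemma}\label{nn}
There is a constant $C_2$ such that $V_n\le4N\xi_n$ in each boundary chart, where $N=C_2\sigma^{\beta-1}$.
\end{lemma}

\begin{proof}
For $\xi_n\ge\sigma$ this follows from \eqref{Vn}. For $y\in\pom$ and $0\le a_1\le a_2\le\sigma$, consider
$$\Theta=v(y-a_2\nu(y))-v(y-a_1\nu(y))-N(a_2^2-a_1^2)\,\psi(a_2),$$
where $\psi(a)=2-(a/\sigma)^\eps$. It suffices to prove that $\Theta\le0$, and then to let $a_1\to a_2$. By \eqref{Vn}, $\Theta\le0$ at $a_2=\sigma$ if $C_2$ is large. So a positive maximum has $a_1<a_2<\sigma$.

Work in a chart, and write $\xi_i=(\xi',a_i)$ for the two points. If $a_1=0$, then $\p_{a_1}\Theta=0$ by \eqref{Vn}. Thus in all cases the gradient of $\Theta$ in $(\xi',a_1,a_2)$ vanishes, and its Hessian is nonpositive.

We have
$$(\p_{a_1}+\p_{a_2})^2\big((a_2^2-a_1^2)\psi\big)=4(a_2-a_1)\psi'+(a_2^2-a_1^2)\psi''\le0.$$
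Translating both points together therefore gives $\Delta:=D^2V(\xi_1)-D^2V(\xi_2)\ge0$. Varying $a_1$ and $a_2$ separately gives
$$V_{nn}(\xi_1)\ge2N\psi,\qquad V_{nn}(\xi_2)\le N\big(2\psi+4a_2\psi'+(a_2^2-a_1^2)\psi''\big).$$
Hence $\Delta_{nn}\ge3N\eps(a_2/\sigma)^\eps$. On the other hand, Lemma \ref{chart} gives
$$\Delta_{nn}\le CM^{m+1}a_2^\alpha\le C(a_2/\sigma)^\alpha.$$
This is a contradiction when $C_2$ is large.
\end{proof}

\begin{lemma}\label{C11}
We have $M\le C$.
\end{lemma}

\begin{proof}
Fix a point $\zeta$ of a chart with $|\zeta|<r$, and with $\zeta_n>0$ in the case of a boundary chart. Use the notation of \S\ref{s23} in the chart, with $z=\bar z$. Consider
$$\Theta=\delta V-\omega(p)-p\,\chi(z)$$
for $s\le\sigma$, $t\in[0,1]$ and $|z-\zeta|\le r$, where
$$\omega(p)=Kp\big(2-(p/\sigma^2)^\eps\big),\qquad\chi(z)=C_3M|z-\zeta|^2,\qquad K=C_4\sigma^{\beta-1}.$$
Note that $\omega\ge Kp$ and $\omega'\ge K/2$. We claim that $\Theta\le0$ if first $C_3$ and then $C_4$ are chosen large.

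We have $\delta V\le CMp$ and $\delta V\le C\tau s^{1+\beta}$. Hence $\Theta\le0$ where $|z-\zeta|=r$, $s=\sigma$ or $p=0$. Suppose that there is a positive maximum.

If $x_n=0$ in a boundary chart, move $x$ in the direction $e_n$ with $y,t$ fixed. The derivative of $p$ is $-2(1-t)z_n$. The derivative of $\Theta$, divided by $1-t$, is
$$-V_n(z)+2z_n(\omega'+\chi)-p\chi_n(z)\ge z_n(K-4N-2C_3Mp)+2C_3Mp\,\zeta_n ,$$
by Lemma \ref{nn}. This is positive for $C_4$ large, since $Mp\le1$. The case $y_n=0$ is excluded in the same way, and so the maximum is interior.

Let $\Delta=D^2V(z)-(1-t)D^2V(x)-tD^2V(y)$. Translation gives $\Delta\ge-CMp\,I$. By concavity,
$$(1-t)r_1^\alpha+tr_2^\alpha\le(2\tau s)^\alpha\le2p^{\alpha/2}.$$
Thus Lemma \ref{chart} yields
\begin{equation}\label{up}
\Delta(e,e)\le CM^{m+2}p^{\alpha/2}=C(p/\sigma^2)^{\alpha/2}.
\end{equation}
Since $\D p=0$, we have $\D(p\chi)=O(Ms)$. Moreover $Ms\le\tau^{-1}(p/\sigma^2)^{1/2}$, because $M\sigma\le1$. By Lemma \ref{Dlem},
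$$\Delta(e,e)\ge\tfrac12s^2|\omega''|-CMs\ge\tau^{-1}\Big(\tfrac12K\eps\,(p/\sigma^2)^{\alpha/4}-C(p/\sigma^2)^{1/2}\Big).$$
As $p\le\sigma^2$, this contradicts \eqref{up} for $C_4$ large. The claim is proved.

Taking $z=\zeta$ and $s\to0$, we get $D^2V(\zeta)\le4KI$. Hence $D^2u\le CKI$ in $\Om$. Since $\T(D^2u)>0$, this upper bound implies $|D^2u|\le CK$. By \eqref{beta},
$$M\le C\sigma^{\beta-1}=CM^{1/2}.\qedhere$$
\end{proof}

\begin{proposition}\label{C2a}
We have $\|u\|_{C^{2,\alpha}(\bom)}\le C$.
\end{proposition}

\begin{proof}
By Lemma \ref{C11}, $D^2u$ takes values in a fixed compact convex set $\mathcal K\subset\Gamma$. On $\mathcal K$, the function $G$ agrees with the concave, uniformly elliptic operator
$$A\mapsto\min_{B\in\mathcal K}\tr\big(DG(B)A\big).$$
For such operators and sufficiently small $\alpha_0>0$, the $C^{2,\alpha_0}(\bom)$ norm of a solution is bounded in terms of its supremum, the $C^{\alpha_0}$ norm of the right hand side, and the $C^{1,\alpha_0}$ norm of its normal derivative on $\pom$; see \cite{LZ}. Hence $\|u\|_{C^{2,\alpha_0}}\le C$ for some $\alpha_0\in(0,\alpha]$.

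To reach the exponent $\alpha$, let $\eta>0$. Choose $r$, depending on $\eta$, so that $D^2u$ oscillates by at most $\eta$ on balls of radius $2r$. On such a ball, centred at $x_0\in\bom$, write the equation as
$$\tr(aD^2u)=f^{1/m}-R(D^2u),$$
where $a=DG(D^2u(x_0))$ and $R(A)=G(A)-\tr(aA)$. On this ball $[R(D^2u)]_\alpha\le C\eta[D^2u]_{\alpha;\bom}$.

Multiply $u$ by a cut-off function supported in the ball and equal to $1$ on $B_r(x_0)$. The linear Schauder estimate \cite[Theorem 6.30]{GT} gives
$$[D^2u]_{\alpha;B_r(x_0)\cap\bom}\le C\eta[D^2u]_{\alpha;\bom}+C_r,$$
with $C$ independent of $r$. Take the supremum over $x_0$, and choose $\eta$ small to absorb the first term on the right.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
$(i)$ Suppose first that $f$ is smooth. As $\T(D^2u)>0$, the maximum of $u$ is attained on $\pom$. Choose $t$ with $\g(tI)>\sup f$. Then the minimum of $u-t|x|^2/2$ is also attained on $\pom$. Using the boundary condition at these two points, we obtain
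\begin{equation}\label{C0}
\gamma\|u\|_{L^\infty}\le C,
\end{equation}
where $C$ stays bounded as $\gamma\to0$.

Deform $(f,\varphi)$ linearly to the data of the solution $|x|^2/2$. The linearised problem is invertible by \cite[Theorem 6.31]{GT}. Admissible $C^{2,\alpha}$ solutions with smooth data are smooth, by the linear theory. So \eqref{C0}, Proposition \ref{C2a} and the method of continuity give a solution.

For $f\in C^\alpha$, approximate $f$ by smooth positive functions which are bounded in $C^\alpha$, and pass to the limit. The difference of two admissible solutions satisfies a linear elliptic equation, so uniqueness follows from the maximum principle.

$(ii)$ Again we may assume that $f$ is smooth. For $\gamma\in(0,1]$ let $u_\gamma$ be the solution from $(i)$. Let $\bar u_\gamma$ be its mean and $U_\gamma=u_\gamma-\bar u_\gamma$. Then $U_\gamma$ solves \eqref{eq} with boundary data $\varphi-\gamma\bar u_\gamma$. By \eqref{C0}, and since $\varpi\ge\kappa$, the data are uniform in $\gamma$.

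We claim that $\|U_\gamma\|_{L^\infty}$ is bounded, uniformly also along the approximations of $f$. Otherwise, by Theorem \ref{C1b}, a sequence $U_\gamma/\|U_\gamma\|_{L^\infty}$ with $\gamma\to0$ converges in $C^1(\bom)$ to a nonzero function $U$ of mean zero. It satisfies $\T(D^2U)\ge0$ in the sense of distributions and $U_\nu=0$ on $\pom$. By Hopf's lemma $U$ is constant, a contradiction.

Proposition \ref{C2a} now allows us to let $\gamma\to0$ along a sequence. The limit is a solution, with $c=-\lim\gamma\bar u_\gamma$. The difference of two solutions has constant normal derivative and attains both extrema on $\pom$. So this constant is zero, and the difference is constant by Hopf's lemma.
\end{proof}

\section{Proof of the normal derivative estimate}\label{S5}

It remains to prove Proposition \ref{normal}. We assume \eqref{norm}; no result of \S\ref{S3} or \S\ref{S4} is used. Fix a boundary point, and choose coordinates in which it is the origin and $e_n$ is the inner normal. We will estimate the derivative in the fixed direction $e_n$. In this way all variations below are translations, and no curvature terms enter the interior computation.

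On $\pom$ near $0$ we have
$$u_n(x)=-b(x)+Du(x)\cdot\big(\nu(x)-\nu(0)\big).$$
Expanding at the origin, we find an affine function $l(x')$ of $x'=(x_1,\dots,x_{n-1})$, with bounded coefficients and $l(0)=-b(0)$, such that
$$|u_n-l|\le C\Lambda|x|^{1+\beta}\quad\text{on }\pom\text{ near }0.$$
Let
$$\tilde u=u-x_nl(x'),\qquad h=|x|^2-A\rho_0,$$
where $A$ is so large that $-D^2h\in\Gamma$ on $\bom$. Then $h\ge|x|^2$ in $\bom$, with equality on $\pom$, and $h_n\ge c>0$ near $0$. Thus there is a number $\Lambda_1\in[\Lambda,C\Lambda]$ such that
\begin{equation}\label{bdry}
[D\tilde u]_\beta\le\Lambda_1,\qquad \tilde u_n\le\Lambda_1h^\theta\quad\text{on }\pom\text{ near }0.
\end{equation}
The function $h^\theta$ is a supersolution of the linearised equation. If $f$ were constant, the maximum principle would carry the second inequality into $\Om$. The next lemma does this for H\"older $f$.

\begin{lemma}\label{inside}
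There are constants $r_0,C_5>0$ such that $\tilde u_n\le2C_5\Lambda_1h^\theta$ in $\bom\cap B_{r_0}$.
\end{lemma}

\begin{proof}
Let $N=C_5\Lambda_1$, where $C_5$ is large; the other constants do not depend on $C_5$. Put $j=2(1-\beta)$. By \eqref{beta}, $j<\alpha<1$. Consider variables $(y,t,k)$ such that
$$x:=y-te_n\in\bom\cap\overline B_{r_0},\qquad0<t\le r_0,\qquad|k|\le2t^2.$$
For $r_0$ small, the segment $(x,y]$ and the points $y\pm k$ lie in $\Om$. Define
\begin{align*}
\Psi(y,t)&=\int_0^t(2-r^{1-\theta})\,h(y-re_n)^\theta\,dr,\qquad \Pi(k,t)=\Lambda_1|k|^2t^{-j},\\
\Theta&=\tfrac12\big(\tilde u(y+k)+\tilde u(y-k)\big)-\tilde u(x)-N\Psi-\Pi-\Lambda_1t^2 .
\end{align*}
The variable $k$ is introduced to obtain an upper bound for the Hessian at a maximum point. It suffices to prove that $\Theta\le0$. Indeed, we may then take $k=0$, divide by $t$, and let $t\to0$.

By \eqref{bdry},
\begin{equation}\label{kk}
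\tfrac12\big(\tilde u(y+k)+\tilde u(y-k)\big)-\tilde u(y)\le\Lambda_1|k|^{1+\beta}\le\Pi+\Lambda_1t^2 .
\end{equation}
For the last inequality, consider the cases $|k|\ge t^2$ and $|k|\le t^2$ separately. Since $h(x+re_n)\ge|x|^2+cr$, it follows that
$$\Theta\le Ct-cNt\,(t+|x|^2)^\theta.$$
Suppose that $\sup\Theta>0$. Then the supremum is attained, at a point where $t$ and $|x|$ are as small as we wish for $C_5$ large. Comparing with $k=0$ and using \eqref{kk}, we get $\Pi\le\Lambda_1|k|^{1+\beta}$, that is, $|k|\le t^2$. Hence
\begin{equation}\label{Pi}
|\p_t\Pi|\le\Lambda_1t,\qquad|\p_t^2\Pi|\le2\Lambda_1 .
\end{equation}

If $x\in\pom$, we may decrease $t$ with $y$ and $k$ fixed, so $\p_t\Theta\ge0$. But by \eqref{bdry} and \eqref{Pi},
$$\p_t\Theta=\tilde u_n(x)-N(2-t^{1-\theta})h(x)^\theta-\p_t\Pi-2\Lambda_1t<0 .$$
Thus $x\in\Om$, and the maximum is interior.

Denote $Z=D^2u(x)$ and $\bar X=\frac12\big(D^2u(y+k)+D^2u(y-k)\big)$. Varying $k$, and recalling that $D^2\tilde u-D^2u$ is a bounded constant matrix, we obtain
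\begin{equation}\label{Xup}
\T(\bar X)\le C\Lambda_1t^{-j}.
\end{equation}
Varying $y$ gives $E_1:=Z-\bar X-E_0\ge0$, where
$$E_0=-ND_y^2\Psi=N\theta\int_0^t(2-r^{1-\theta})\Big(h^{\theta-1}(-D^2h)+(1-\theta)h^{\theta-2}Dh\otimes Dh\Big)dr .$$
The integrand lies in $\overline\Gamma$, and $h\le h(y)$ on the segment. Therefore $E_0\in\overline\Gamma$, $Z-\bar X\in\overline\Gamma$, and
\begin{equation}\label{E0}
\T(E_0)\ge cNt\,h(y)^{\theta-2}.
\end{equation}

Next take the second derivative of $\Theta$ along $\p_{y_n}+2\p_t$, which moves $x$ and $y$ in opposite directions. We have
$$(\p_{y_n}+2\p_t)^2\Psi=\Psi_{y_ny_n}+4(\p_{y_n}+\p_t)\Psi_t=\Psi_{y_ny_n}-4(1-\theta)\big(h(x)/t\big)^\theta .$$
With \eqref{Pi}, this gives
\begin{equation}\label{E1}
(E_1)_{nn}\ge4(1-\theta)N\big(h(x)/t\big)^\theta-C\Lambda_1 .
\end{equation}
If $h(x)\ge t$, then \eqref{E1} yields $\T(E_1)\ge cN$ for $C_5$ large. If $h(x)<t$, then $h(y)\le Ct$, and \eqref{E0} yields $\T(E_0)\ge cN$. In either case
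$$\T(Z-\bar X)\ge cN.$$

On the other hand, the equation gives $G(D^2u(y\pm k))\ge(1-Ct^\alpha)G(Z)$. By \eqref{g2} and \eqref{Xup},
$$\T(Z-\bar X)\le C\Lambda_1t^{\alpha-j}\le C\Lambda_1.$$
For $C_5$ large the last two estimates are incompatible. Hence $\Theta\le0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{normal}]
At the point $x=de_n$ with $d$ small, we have $D\rho=-e_n$ and $h\le Cd$. By Lemma \ref{inside},
$$-w(x)=u_n(x)+b(x)=\tilde u_n(x)+b(x)-b(0)\le C\Lambda d^{\,\theta}+Cd .$$
The constants are uniform in the boundary point, and \eqref{west} follows.
\end{proof}

\end{document}
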